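# Adaptive Bayesian Thermodynamic Integration: How Many Microstates Determine a Free Energy?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the number of microstates needed to reconstruct the free energy of an equilibrium system whose Hamiltonian is unknown. Let $M$ be the system size, $\delta$ the error per site, and $e^D$ the number of candidate models available to the learner. We give an adaptive method that recovers the free energy of any two-parameter system, uniformly and up to an affine term, from $\tilde O(D\sqrt{M/\delta}+\delta^{-2})$ microstates, whatever its phase transitions. For one parameter the cost is $\tilde O(D\sqrt M+D/\delta+\delta^{-2})$, which we prove optimal up to logarithms. Every method that fixes its parameter values in advance, including the original Bayesian thermodynamic integration, needs $\Omega(DM+M/\delta^2)$ microstates in the worst case.

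---

Lobashev and Tamm [1] proposed to recover the partition function of a system from a sampler alone. They draw external parameters uniformly, learn the posterior of the parameters given the microstates, and fit a convex potential to it. Later guarantees for this method and its relatives [2, 3] concern exact posteriors or perfect classifiers. They do not say how much data is needed, or how this amount grows with the system.

We answer these questions for equilibrium systems. The main obstacle is that a first-order transition can only be measured inside a parameter window of width about $1/M$, and the position of this window is unknown.

**Our contributions.**

- We give a reconstruction with a finite-sample guarantee in the supremum norm. It assumes nothing about the number, location or order of the transitions, and the model class need only approximate the Hamiltonian (Theorem 1).
- We prove lower bounds for all methods (Theorem 2). Up to logarithms, they match the upper bound for one parameter. For two parameters they match at fixed accuracy and when $\delta\le(D^2M)^{-1/3}$; otherwise a gap of at most $\delta^{-1/2}$ remains.
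- We show that no method based on a uniform prior or a fixed grid can reach this cost. At fixed accuracy such methods need order $DM$ microstates, while ours needs $\tilde O(D\sqrt M)$.

## I. Adaptive Bayesian Thermodynamic Integration

Let $d\in\{1,2\}$ and $\Omega=[0,1]^d$. At any chosen $t\in\Omega$ the learner can draw an independent microstate from

$$
P_t(ds)=e^{t\cdot f(s)-\psi(t)}\mu(ds).
$$

The statistic $f$ and the measure $\mu$ are unknown, and $\psi=\log Z$ is finite in a neighbourhood of $\Omega$. As in [1], we call $\psi$ the free energy. Its Hessian $G$ is the Fisher metric. Shifting $f$ and rescaling $\mu$ change $\psi$ by an affine function without changing the data, so $\psi$ is identifiable only up to such a function.

We make two assumptions.

**(A1)** Each thermodynamic force $\partial_i\psi$ varies by at most $M$ over $\Omega$.

**(A2)** The learner has a class $\mathcal F$ of at most $e^D$ functions of the microstate. For some $g_*\in\mathcal F$ and some constant vector $c$, we have $\mathbb E_t|f-g_*-c|^2\le\eta^2$ for all $t\in\Omega$.

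The learner knows $M$ and the bound $\eta$. For the Ising model, with $(1/T,H/T)$ in a rectangle rescaled to $\Omega$, $M$ is proportional to the number of spins. A network with $p$ bounded weights, whose output is $\mathrm{poly}(M)$-Lipschitz in those weights, gives $D=O(p\log(pM))$ after rounding the weights.

Throughout, $L=\log M$, $M$ exceeds an absolute constant, $D\ge L$, and $1/M\le\delta\le1/160$. The letter $C$ and the signs $\lesssim,\gtrsim$ refer to absolute constants. An estimate $\hat\psi$ is *$\delta$-accurate* if $\sup_\Omega|\hat\psi-\psi-a|\le\delta M$ for some affine function $a$.

**Theorem 1.** *Assume (A1) and (A2) with $\eta^2\le\delta M/(CL)$. With probability at least $1-1/M$, Algorithm 2 below returns a convex $\delta$-accurate estimate after drawing at most*

$$
CL^{10}\left(D\sqrt M\,\delta^{-(d-1)/2}+\frac D\delta+\frac1{\delta^2}\right)
$$

*microstates.*

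**Theorem 2.** *For all $M,D,\delta$ as above and $d\in\{1,2\}$, there are a state space and a class $\mathcal F$ with $|\mathcal F|\le e^D$ for which the following holds. Suppose a method draws at most $N$ microstates and is $\delta$-accurate with probability at least $9/10$ for every system with $f\in\mathcal F$ that satisfies (A1). Then*

$$
N\gtrsim D\sqrt M+\frac D\delta+\frac1{\delta^2}.
$$

*For methods whose parameter values are chosen independently of the observed microstates, there are a state space and a class that force*

$$
N\gtrsim DM+\frac M{\delta^2}.
$$

Theorem 1 also gives the Fisher metric at finite resolution. For a $C^2$ function $\omega$ supported inside $\Omega$, two integrations by parts give

$$
\left|\int\omega\,G_{ij}-\int\hat\psi\,\partial_i\partial_j\omega\right|\le\delta M\,\|\partial_i\partial_j\omega\|_{L^1}.
$$

### A. The posterior of a pair of microstates

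Fix a segment $t_0+uv$, $u\in[0,1]$, inside $\Omega$. Put $\varphi(u)=\psi(t_0+uv)$ and write $P_u$ for the corresponding law. Then $|v|^2\le2$ and $\int_0^1\varphi''\le2M$. For $I=[a,b]\subset[0,1]$ define

$$
B(I)=\frac{\varphi(a)+\varphi(b)}2-\varphi\Big(\frac{a+b}2\Big)=\int_Ik_I\,\varphi'',\qquad J(I)=|I|\int_I\varphi'',
$$

where $k_I(u)=\frac12\operatorname{dist}(u,\partial I)$. We call $B(I)$ the *sag* of $I$. It is unchanged when an affine function is added to $\psi$, and $\int\sqrt{dP_a\,dP_b}=e^{-B(I)}$.

A *pair on $I$* is a draw $(s,s')$ from $\mathsf P=P_a\otimes P_b$. Let $\tilde{\mathsf P}=P_b\otimes P_a$ be the swapped law, and set

$$
X_g=|I|\;v\cdot\big(g(s')-g(s)\big),\qquad X=X_f .
$$

Then $X=\log(d\mathsf P/d\tilde{\mathsf P})$ and $\mathbb EX=J(I)$. Given the unordered pair, the posterior probability of the order $(s,s')$ is $p=\sigma(X)$, where $\sigma(x)=1/(1+e^{-x})$. Neither $\mu$ nor $Z$ appears in this posterior. For integrable $F$,

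$$
\mathbb E F(s,s')=\mathbb E\big[pF(s,s')+(1-p)F(s',s)\big]. \tag{1}
$$

Assumption (A2) gives

$$
\mathbb E(X_{g_*}-X)^2\le8\eta^2|I|^2 . \tag{2}
$$

Let $\chi(x)=\max(-1,\min(x,1))$. Our first tool tests whether the two ends of an interval overlap.

**Lemma 1.** *Let $\eta|I|\le1/32$. Draw $\lceil CD\rceil$ pairs on $I$, and call $I$ separated if the sample mean of $\chi(X_g)$ exceeds $1/2$ for some $g\in\mathcal F$. With probability at least $1-M^{-6}$, we have $B(I)\ge1/32$ if $I$ is separated, and $B(I)\le1$ if it is not.*

*Proof.* Write $B=B(I)$. Since $\int\sqrt{d\mathsf P\,d\tilde{\mathsf P}}=e^{-2B}$, the total variation distance between $\mathsf P$ and $\tilde{\mathsf P}$ is at most $\sqrt{1-e^{-4B}}\le2\sqrt B$. The statistic $X_g$ changes sign under the swap, so

$$
\mathbb E\chi(X_g)=\tfrac12\int\chi(X_g)\,(d\mathsf P-d\tilde{\mathsf P})\le2\sqrt B .
$$

For $g=f$ the integrand is nonnegative, and $|\chi(X)|\ge|\tanh(X/4)|$. Hence

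$$
\mathbb E\chi(X)\ge\tfrac12\int\big(\sqrt{d\mathsf P}-\sqrt{d\tilde{\mathsf P}}\big)^2=1-e^{-2B}.
$$

By (2), $\mathbb E\chi(X_{g_*})\ge1-e^{-2B}-1/8$.

By Hoeffding's inequality and a union bound, all sample means lie within $1/8$ of their expectations with the stated probability. A separated interval then has $2\sqrt B>3/8$, so $B>1/32$. Any other interval has $1-e^{-2B}\le3/4$, so $B<1$. ∎

The second tool estimates a weighted sum of the quantities $J$. Call an interval *short* if $\mathbb E[|X|;\,|X|>1]\le M^{-3}$ for a pair on it. Let $\rho(x)=x+1-e^{-x}$.

**Lemma 2.** *Take finitely many short intervals $\gamma$ with weights $w_\gamma>0$, such that $\sum w_\gamma|\gamma|^2\le1$. Let $W=\sum w_\gamma$. Repeat $n$ times: choose $\gamma$ with probability $w_\gamma/W$ and draw a pair on it. Put*

$$
\hat S=W\max_{g\in\mathcal F}\frac1n\sum_{i=1}^n\rho\big(\chi(X_g^{(i)})\big). \tag{3}
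$$

*With probability at least $1-M^{-6}$,*

$$
\Big|\hat S-\sum_\gamma w_\gamma J(\gamma)\Big|\lesssim W\Big(\sqrt{L/n}+D/n+M^{-3}\Big)+\eta^2 .
$$

*Proof.* Expectations include the random choice of $\gamma$, so $W\,\mathbb EX=\sum w_\gamma J(\gamma)$. Put $Y_g=\rho(\chi(X_g))$ and

$$
\rho_X(x)=p\rho(x)+(1-p)\rho(-x).
$$

By (1), $\mathbb EY_g=\mathbb E\rho_X(\chi(X_g))$. Direct calculation gives

$$
\rho_X'(x)=(1+e^x)\big(pe^{-x}-1+p\big),\qquad \rho_X''(x)=-pe^{-x}-(1-p)e^x .
$$

Thus $\rho_X$ is concave, with maximum $\rho_X(X)=(2p-1)X$. By (1), this maximum has mean $\mathbb EX$.

On $[-1,1]$, both $\rho$ and $\rho_X$ are bounded by $3$ in absolute value and are $4$-Lipschitz. Also $1/e\le-\rho_X''\le e$ there. Because the intervals are short,

$$
0\le\mathbb EX-\mathbb EY_f\le\mathbb E[|X|+3;\,|X|>1]\le4M^{-3}. \tag{4}
$$

The maximum of $\rho_X$ on $[-1,1]$ is at $\chi(X)$, where the derivative vanishes if $|X|\le1$. Therefore, for $|x|\le1$,

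$$
\frac{(x-\chi(X))^2}{2e}\le\rho_X(\chi(X))-\rho_X(x)\le\frac e2(x-\chi(X))^2+8\cdot\mathbf 1_{|X|>1}.
$$

Let $r_g=\mathbb E(Y_f-Y_g)$. The left inequality gives $r_g\ge0$ and $\mathbb E(Y_f-Y_g)^2\le32e\,r_g$. The right inequality and (2) give $Wr_{g_*}\lesssim\eta^2+WM^{-3}$.

Write bars for sample means. Bernstein's inequality and a union bound show that, with probability at least $1-M^{-6}/2$,

$$
|\bar Y_g-\bar Y_f+r_g|\le r_g+CD/n\qquad\text{for all }g\in\mathcal F .
$$

Consequently

$$
-2r_{g_*}-CD/n\le\max_g\bar Y_g-\bar Y_f\le CD/n .
$$

Finally, $|\bar Y_f-\mathbb EY_f|\lesssim\sqrt{L/n}$ with probability at least $1-M^{-6}/2$, by Hoeffding's inequality. Combine these bounds with (4). ∎

The model enters the error only at second order, through $D/n$ and $\eta^2$. This is why Theorem 1 contains $D/\delta$ rather than $D/\delta^2$.

### B. Integration along a segment

We now estimate $B=B([0,1])=\int k\varphi''$, where $k=k_{[0,1]}$. Set

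$$
\Lambda=2\lceil16L\rceil,\qquad m=\lceil2\log_2M\rceil,\qquad R=\lceil M^2\rceil .
$$

Let $I^*$ be the interval with the same centre as $I$ and length $\Lambda|I|$.

> **Algorithm 1: sag of a segment to accuracy $A$**
>
> 1. Start from $[0,1]$. Halve a dyadic interval $I$ of depth less than $m$ if one of the following holds, checked in this order: (i) $I^*\not\subset[0,1]$; (ii) $\eta|I^*|>1/32$; (iii) the test of Lemma 1 finds $I^*$ separated. Otherwise accept $I$.
> 2. At depth $m$, accept $I$ if $I^*\subset[0,1]$, and discard it otherwise.
> 3. Give each accepted $I$ the weight $\operatorname{dist}(I,\{0,1\})/(2|I|)$. For $i=1,\dots,R-1$, give weight $1/(2i)$ to the subinterval of $I$ of length $i|I|/R$ that contains the endpoint of $I$ nearest to $1/2$.
> 4. Return (3) for these weighted intervals, with $n=\lceil C(LW^2/A^2+DW/A)\rceil$.

Every test and every estimate uses fresh microstates.

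**Proposition 3.** *Let $M^{-1/2}\le A\le M$ and $\eta^2\le A/C$, and put $\bar B=1+B+\eta^2$. With probability at least $1-3M^{-4}$, Algorithm 1 estimates $B$ to within $A$, and the number of microstates it draws is*

$$
\lesssim L^2D\sqrt{\bar B}+L^3D\,\bar B/A+L^7\bar B^2/A^2 . \tag{5}
$$

*Proof.* There are at most $2M^2$ tests. We work on the event that the conclusion of Lemma 1 holds for all of them.

*Step 1: all weighted intervals are short.* Every accepted $I$ has $B(I^*)\le1$. Below depth $m$ this is Lemma 1. At depth $m$ it follows from $B(I^*)\le|I^*|M/2$.

Let $h=|I|$. On the middle half of $I^*$ we have $k_{I^*}\ge\tau:=\Lambda h/8$, so $\varphi'$ varies by at most $1/\tau$ there. Take $\gamma=[a,b]\subset I$. The points $a\pm\tau$ and $b\pm\tau$ lie in that middle half. For a pair on $\gamma$ and either choice of sign,

$$
\log\mathbb Ee^{\pm\tau X/|\gamma|}=\varphi(b\pm\tau)-\varphi(b)+\varphi(a\mp\tau)-\varphi(a)\le1 .
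$$

Since $\tau/|\gamma|\ge\Lambda/8$, we get $\mathbb Ee^{\Lambda|X|/8}\le2e$. Hence

$$
\mathbb E[|X|;\,|X|>1]\le2e\cdot e^{-\Lambda/8}\le2e\,M^{-4}\le M^{-3}.
$$

*Step 2: the weights reproduce the sag.* Put $\tilde k=\sum_\gamma w_\gamma|\gamma|\mathbf 1_\gamma$, so that $\sum w_\gamma J(\gamma)=\int\tilde k\varphi''$. On an accepted $I=[a,a+h]\subset[0,1/2]$ we have $k(u)=u/2$ and, almost everywhere,

$$
\tilde k(u)=\frac a2+\frac h{2R}\Big\lfloor\frac{R(u-a)}h\Big\rfloor .
$$

The right half is symmetric. On discarded intervals $\tilde k=0$ and $k\le\Lambda M^{-2}$. Thus $0\le k-\tilde k\le\Lambda M^{-2}$ almost everywhere, and

$$
0\le B-\sum_\gamma w_\gamma J(\gamma)\le\frac{2\Lambda}M,\qquad\sum_\gamma w_\gamma|\gamma|^2=\int\tilde k\le\frac18 . \tag{6}
$$

*Step 3: the size of the partition.* Let $z(I)$ be the distance from the centre of $I$ to $\{0,1\}$, divided by $|I|$. Fix a depth, with interval length $h$. Let $S$ be the sum of $z(I)$ over the intervals halved at this depth.

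Rule (i) halves at most $\Lambda$ intervals, each with $z(I)\le\Lambda/2$. Rule (ii) applies only if $1/h<32\Lambda\eta$, and then contributes at most $h^{-2}\lesssim\Lambda^2\eta^2$ to $S$.

Suppose $I$ is halved by rule (iii). Let $y=z(I)h-\Lambda h/2\ge0$ be the distance from $I^*$ to $\{0,1\}$. For $u\in I^*$ put $x=\operatorname{dist}(u,\partial I^*)\le\Lambda h/2$. Then

$$
\frac{k_{I^*}(u)}{k(u)}\le\frac x{x+y}\le\frac\Lambda{2z(I)} .
$$

Since $B(I^*)\ge1/32$, it follows that $z(I)\le16\Lambda\int_{I^*}k\varphi''$. Almost every point lies in at most $\Lambda$ of the intervals $I^*$ at this depth. Rule (iii) therefore contributes at most $16\Lambda^2B$.

Altogether $S\lesssim\Lambda^2\bar B$. At a fixed depth, $z$ takes each of the values $\frac12,\frac32,\dots$ at most twice. So at most $2\sqrt S$ intervals are halved. Summing over depths, the algorithm visits $O(L^2\sqrt{\bar B})$ intervals, and the tests cost the first term of (5).

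The two halves of $I$ have total $z$ at most $4z(I)$. An accepted $I$ and its subintervals carry total weight at most $z(I)+\log R$. Therefore

$$
W\lesssim m\Lambda^2\bar B+L^2\sqrt{\bar B}\,\log R\lesssim L^3\bar B .
$$

*Step 4: the error.* By Step 1 and (6), Lemma 2 applies. The choice of $n$ makes its sampling terms at most $A/2$. The term $\eta^2$ contributes at most $A/4$. Since $\bar B\le2M$, the remaining errors are $O(L^3M^{-2}+L/M)$, which is at most $A/4$. Substituting the bound on $W$ into $n$ gives the last two terms of (5). ∎

### C. Free energy approximation by dyadic refinement

For a dyadic cell $Q\subset\Omega$, let $c(Q)$ be the mean of $\psi$ over its corners minus the value at its centre. For $d=1$ this is the sag of $Q$. For $d=2$,

$$
c(Q)=\tfrac12(B_{\rm left}+B_{\rm right})+B_{\rm hor}=\tfrac12(B_{\rm top}+B_{\rm bottom})+B_{\rm ver}, \tag{7}
$$

where the terms are the sags of the four sides and the two midlines. Each of these sags is therefore at most $2c(Q)$.

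Subtract an affine function so that $\psi$ vanishes at the origin and at the unit vectors. For $d=2$, the value $\psi(1,1)$ is then twice the sag of the main diagonal minus twice the sag of the other diagonal.

> **Algorithm 2: adaptive Bayesian thermodynamic integration**
>
> All sags are estimated by Algorithm 1 with $A=\delta M/(C_1L)$, where $C_1$ is a large absolute constant.
>
> 1. Store the corner values of $\Omega$, using the two diagonal sags if $d=2$. Process the cell $\Omega$.
> 2. To process a cell $Q$ of side $\ell$, estimate its sag if $d=1$. If $d=2$, estimate the sags of its four sides and its horizontal midline. Compute $\hat c(Q)$ from these estimates.
> 3. If $\hat c(Q)\le\delta M/16$ or $\ell\le\delta/16$, stop on $Q$ and interpolate its stored corner values linearly or bilinearly.
> 4. Otherwise compute the corner values of the $2^d$ children, using the rule "midpoint value = mean of endpoint values − sag". Process each child with its own copy of these values.
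> 5. Return the greatest convex minorant of the resulting piecewise function.

*Proof of Theorem 1.* The hypotheses of Proposition 3 hold for this $A$. There are $O(L)$ levels and $O(\delta^{-2})=O(M^2)$ calls to Algorithm 1. With probability at least $1-1/M$ all calls succeed, and we assume that they do. The algorithm can be halted if it ever exceeds the stated budget.

*Accuracy.* The initial corner values have error at most $4A$, and each level adds at most $2A$. For large $C_1$, all stored values have error at most $\delta M/2$, and $|\hat c-c|\le2A\le\delta M/32$.

The sag of an axis-parallel segment of length $\ell$ is at most $\ell/4$ times the increase of the corresponding force along it. Hence $c(Q)\le\ell M/2$. It follows that every stopped cell has $c(Q)\le\delta M/8$, and every refined cell has $c(Q)>\delta M/32$.

On a stopped cell, let $u$ be $\psi$ minus the interpolant of its exact corner values. The function $u$ is convex along each coordinate direction and vanishes at the corners, so $u\le0$. At the centre, $u=-c(Q)$.

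A nonpositive convex function on an interval is everywhere at least twice its midpoint value. Applying this in each direction gives $|u|\le4c(Q)\le\delta M/2$. The piecewise function is therefore within $\delta M$ of $\psi$. So is its greatest convex minorant, because $\psi-\delta M$ is a convex minorant.

*Cost.* Along a grid line, the sags of consecutive segments of length $\ell$ sum to at most $\ell M/4$. Summing over all cells of side $\ell$, and using (7) if $d=2$, gives

$$
\sum_Qc(Q)\le\ell^{2-d}M/2 .
$$

The number of refined cells at this level is thus at most $\min(\ell^{-d},16\ell^{2-d}/\delta)\lesssim\delta^{-d/2}$. Hence $O(\delta^{-d/2})$ cells are processed at each level.

Each segment used for $Q$ has $\bar B\lesssim c(Q)+\delta M$. Summing over the segments of one level gives

$$
\sum\bar B\lesssim M,\qquad\sum\bar B^2\lesssim M^2,\qquad\sum\sqrt{\bar B}\lesssim\sqrt M\,\delta^{-(d-1)/2}.
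$$

The last bound follows from the Cauchy–Schwarz inequality. For $d=2$, use that there are $O(1/\delta)$ segments. For $d=1$, use $\sum\sqrt{c(Q)}\le(\ell^{-1}\cdot\ell M/2)^{1/2}$ and the count $O(\delta^{-1/2})$.

By (5), one level costs

$$
\lesssim L^2D\sqrt M\,\delta^{-(d-1)/2}+L^4D/\delta+L^9/\delta^2 .
$$

The two diagonals obey the same bound. Summing over the $O(L)$ levels proves the theorem. ∎

## II. Exactly solvable hard systems

We prove Theorem 2 one term at a time, and then take the class that gives the largest term. It suffices to treat $d=1$, since a second parameter can be added with $f_2=0$.

A $\delta$-accurate estimate determines the sag $B$ of $[0,1]$ to within $2\delta M$. Suppose the sag of one system differs by more than $4\delta M$ from that of each system in some family. The method then distinguishes the first system from any mixture of the family, with both error probabilities at most $1/10$. The two laws of the data must be at total variation distance at least $4/5$.

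Put $\lambda=M/2$. The base measure $\mu$ is free to vary between systems.

### A. A first-order transition

For $\theta\in[1/4,3/4]$, let $\mathrm{Bit}(\lambda,\theta)$ be the system with $y\in\{0,1\}$ and

$$
P_t(y=1)=\sigma(\lambda(t-\theta)).
$$

Its statistic is $\lambda y$, its free energy is $\log(1+e^{\lambda(t-\theta)})$, and its force varies by at most $\lambda$. Denote its sag by $b(\lambda,\theta)$.

The function $(t-\theta)_+$ has sag $k(\theta)\ge1/8$. The free energy differs from $\lambda(t-\theta)_+$ by a function with values in $[0,\log2]$. Its $\lambda$-derivative differs from $(t-\theta)_+$ by a function with values in $[-1/\lambda,0]$. Hence

$$
b(\lambda,\theta)\ge\lambda/8-1>4\delta M,\qquad\partial_\lambda b\ge1/16 . \tag{8}
$$

Compare $\mathrm{Bit}(\lambda,\theta)$ with $\mathrm{Bit}(\lambda',\theta)$, where $\lambda'=(1+160\delta)\lambda\le M$. By (8), their sags differ by at least $5\delta M$. Put $z=\lambda(t-\theta)$. Since $\sigma'(x)\le e^{-|x|}$, the Kullback–Leibler divergence of one observation at $t$ is at most

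$$
\tfrac12(160\delta)^2z^2e^{-|z|}\lesssim\delta^2 .
$$

The chain rule and Pinsker's inequality give $N\gtrsim\delta^{-2}$.

For each fixed $t$, the average of this bound over $\theta\in[1/4,3/4]$ is $O(\delta^2/M)$. If the parameter values are chosen in advance, some $\theta$ therefore gives total divergence $O(N\delta^2/M)$. Hence $N\gtrsim M/\delta^2$.

### B. One active variable among decoys

The remaining bounds share one construction. Let $K=\lfloor e^{D/2}\rfloor$, and let a microstate be $(x,y_1,\dots,y_K)$. The background $x$ has the same law under all hypotheses.

Under the null hypothesis, the $y_j$ are independent given $x$, with a law $q(\cdot|x)$ that does not depend on $t$. They can be absorbed into $\mu$. Under hypothesis $j$, the single variable $y_j$ instead has the law $p_t(\cdot|x)$. Put

$$
\kappa(t,x)=\log\int\frac{p_t(y|x)^2}{q(y|x)}\,dy\ge0,
$$

where the integral is a sum if $y$ is discrete.

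**Lemma 4.** *If the data of a possibly adaptive method have total variation distance at least $4/5$ between the null and the uniform mixture of the $K$ alternatives, then*

$$
\mathbb E_0\sum_{i=1}^N\kappa(t_i,x_i)\gtrsim D .
$$

*Proof.* Suppose the expectation is at most $\frac18\log K$. The likelihood ratio of hypothesis $j$ is

$$
U_j=\prod_i\frac{p_{t_i}(y_{ij}|x_i)}{q(y_{ij}|x_i)} .
$$

Stop all these products just before the first factor that would raise $\sum_i\kappa(t_i,x_i)$ above $\frac12\log K$. By Markov's inequality, stopping occurs with null probability at most $1/4$.

Given the past and $(t_i,x_i)$, the $K$ new factors are independent under the null, with mean $1$ and second moment $e^{\kappa(t_i,x_i)}$. The stopped products therefore have mean $1$, are pairwise uncorrelated, and have second moment at most $\sqrt K$. Their average has variance at most $K^{-1/2}$. So the total variation distance is

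$$
\mathbb E_0\Big(1-\frac1K\sum_jU_j\Big)_+\le\frac14+\frac12K^{-1/4}\le\frac12 ,
$$

a contradiction. Finally, $\log K\ge D/4$. ∎

In each example below, $\mathcal F$ consists of the null statistic and the statistics of the alternatives. Every force varies by at most $2\lambda=M$.

**Hidden susceptibility: $N\gtrsim D/\delta$.** Let $x\sim\mathcal N(\lambda t,\lambda)$, which has statistic $x$ and free energy $\lambda t^2/2$. Put $a^2=40\delta M\le\lambda$, and take

$$
q=\mathcal N(0,1),\qquad p_t=\mathcal N\big(a(t-x/\lambda),1\big).
$$

Under hypothesis $j$, the variable $y_j+ax/\lambda$ has law $\mathcal N(at,1)$ and is independent of $x$. The system is thus an exponential family with statistic $x+a(y_j+ax/\lambda)$ and free energy $(\lambda+a^2)t^2/2$. Its sag exceeds the null sag by $a^2/8=5\delta M$.

Here $\kappa=a^2(t-x/\lambda)^2$, whose mean is $a^2/\lambda=80\delta$ at every $t$. Lemma 4 gives the bound.

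**A hidden transition: $N\gtrsim D\sqrt M$.** Keep the same background. Let $\Theta=(\frac14+\lambda^{-1/2}\mathbb Z)\cap[\frac14,\frac34]$, so that $\sqrt\lambda/2\le|\Theta|\le\sqrt M/2$. For each $\theta\in\Theta$, include a separate group of $K$ binary decoys with

$$
q_\theta(1|x)=\sigma(\xi),\qquad\xi=(x-\lambda\theta)/\sqrt\lambda .
$$

Under hypothesis $(\theta,j)$, the $j$-th decoy of group $\theta$ is replaced by an independent $\mathrm{Bit}(\lambda,\theta)$. The statistic becomes $x+\lambda y_{\theta,j}$. By (8), the sag rises by more than $4\delta M$. The class has $1+|\Theta|K\le e^D$ members, because $D\ge\log M$.

Put $z=\sqrt\lambda(t-\theta)$ and $p=\sigma(\sqrt\lambda\,z)$. Then $\xi\sim\mathcal N(z,1)$, and

$$
e^{\kappa_\theta}=p^2(1+e^{-\xi})+(1-p)^2(1+e^\xi)\le1+p^2e^{-\xi}+(1-p)^2e^\xi .
$$

We have $1-p\le e^{-z}$ for $z\ge0$, and $p\le e^z$ for $z\le0$. Therefore

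$$
\mathbb E\kappa_\theta\le\sqrt e\,\big(p^2e^{-z}+(1-p)^2e^z\big)\le2\sqrt e\,e^{-|z|}.
$$

The sum of these bounds over $\theta\in\Theta$ is $O(1)$ for every $t$. All groups share the same null hypothesis, so some $\theta$ satisfies

$$
\mathbb E_0\sum_i\kappa_\theta(t_i,x_i)\lesssim N/\sqrt M .
$$

Apply Lemma 4 to this group, counting the other groups as part of the background.

**A transition hidden inside another: $N\gtrsim DM$ for fixed designs.** Put $z=\lambda(t-\theta)$. Let $x\in(0,1)$ have density proportional to $e^{zx}$, so its statistic is $\lambda x$. With $w=1-x$, take binary decoys with

$$
q(1|x)=\frac{x^2}{x^2+w^2}.
$$

Under hypothesis $j$, let $y_j$ be an independent $\mathrm{Bit}(\lambda,\theta)$. The statistic becomes $\lambda x+\lambda y_j$, and the sag rises by more than $4\delta M$. The class does not depend on $\theta$.

For $z\ge0$, the density of $w$ is at most $(1+z)e^{-zw}$. Also $e^\kappa\le1+w^2/x^2+e^{-2z}/w^2$, so

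$$
\kappa\le\log(1+w^2/x^2)+\log(1+e^{-2z}/w^2).
$$

On $w\le1/2$, the first term is at most $4w^2$ and contributes $O((1+z)^{-2})$ to the mean. On $w>1/2$ it contributes $O((1+z)e^{-z/2})$, since $\log(1+x^{-2})$ is integrable. The second term is at most $4e^{-z/2}w^{-1/2}$ and also contributes $O((1+z)e^{-z/2})$.

By symmetry, $\mathbb E\kappa\lesssim(1+|z|)^{-2}$ for all $z$. For fixed $t$, the average of this bound over $\theta\in[1/4,3/4]$ is $O(1/M)$. If the parameter values are chosen in advance, some $\theta$ has $\mathbb E_0\sum_i\kappa\lesssim N/M$. Lemma 4 gives $N\gtrsim DM$ and completes the proof of Theorem 2. ∎

## III. Previous work

The reconstruction problem and the use of posteriors come from [1], which gives numerical evidence but no error bound. The closest theory is in [2]. For exponential families, it shows that the $N$-th root of the exact $N$-sample posterior converges to the exponential of minus a Bregman divergence. It also states that Hessians converge when a population loss tends to zero. Neither statement has a rate.

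ClassiFIM [3] recovers the Fisher metric from an optimal classifier in the infinite-data limit. Arnold et al. [4] show that common machine-learning indicators bound the square root of the Fisher information from below. These works use a fixed prior or grid, so the second part of Theorem 2 applies to their sampling designs. To our knowledge, Theorems 1 and 2 are the first bounds on the sample complexity of this problem for a general model class.

When the energy of every sample can be evaluated, partition function estimation is well understood [5–8]. Our use of convexity to obtain a partition of square-root size follows the adaptive cooling schedules of Štefankovič, Vempala and Vigoda [5], who also separate adaptive from fixed schedules in their setting. Those algorithms need the energy values, which are unavailable here. The difference is real: if $f$ is known and bounded by $M$, ordinary thermodynamic integration estimates a free energy difference to within $\delta M$ from $O(\delta^{-2})$ samples, with no $\sqrt M$ term. Hamiltonian learning [9] recovers the coefficients of known local terms, which is a more structured problem than ours.

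Several tools are borrowed. Conditioning on an unordered pair underlies replica exchange [10] and pairwise pseudolikelihood [11]. The objective $\rho$ is the variational formula of Nguyen, Wainwright and Jordan [12], in the antisymmetric form used for entropy production by Kim et al. [13]. The Bernstein argument in Lemma 2 and the truncated second moment in Lemma 4 are standard techniques. What is new is their combination into an adaptive reconstruction with controlled cost, and the hard systems of Section II.

## IV. Discussion

The free energy of an equilibrium system with an unknown Hamiltonian can be reconstructed, through all its phase transitions, from a number of microstates that grows like the square root of the system size. This growth is unavoidable in the worst case. Reaching it requires choosing the external parameters adaptively, since every fixed design has a worst-case cost linear in the size.

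Several limits remain. For two parameters we have not determined whether the term $D\sqrt{M/\delta}$ can be lowered to $D\sqrt M+D/\delta$. The logarithmic factors are not optimized, and we report no numerical experiments. We count independent microstates, not the time needed to generate them or to maximize over $\mathcal F$. The lower bounds concern the worst class of a given size, so special classes may be easier. Finally, the proofs use the exponential form of $P_t$ and do not cover the TASEP and StyleGAN examples of [1].
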